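\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbb M^{2\times2}}
\newcommand{\LL}{\mathcal L}
\newcommand{\X}{\mathcal X}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{{\rm Id}}
\newcommand{\id}{{\rm id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tg}{\mathbf t}

\begin{document}

\title[Forces and equilibria of edge dislocations]{Convergence of forces and equilibria of edge dislocations in nonlinear elasticity under physical growth conditions}
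\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finitely many edge dislocations, with Burgers vectors and core radii of order $\eps$, in a clamped planar body. The stored energy is frame indifferent, need not satisfy any convexity condition, and blows up as $\det F\to0$. We determine the minimal elastic energy up to $o(\eps^2)$ and prove that the forces on the dislocations, divided by $\eps^2$, converge to the Peach--Koehler forces of linear elasticity. It follows that equilibrium configurations and gradient flows converge to those of the classical theory.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{edge dislocation} in a planar crystal is a point defect around which the lattice fails to close up. The closure failure is the Burgers vector, and its length $\eps$ is comparable with the lattice spacing.

The interaction of dislocations is classically computed in linear elasticity. Each dislocation is driven by the \emph{Peach--Koehler force}, which is obtained from the stress generated by the other dislocations and by the boundary \cite{PK,Esh}. This law is the basis of dislocation dynamics. However, the strain near a dislocation is of order one however small $\eps$ is, so the hypothesis behind linear elasticity fails exactly where the force acts. It is therefore a basic question whether the law can be derived from a frame indifferent, nonlinear model.

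In this paper we answer this question for a clamped planar body, under \emph{physical growth conditions} on the energy density.

\

Let us recall what is known. Within linear elasticity, Cermelli and Leoni \cite{CL} expanded the energy of finitely many edge dislocations. After a self-energy of order $\eps^2|\log\eps|$ they found, at order $\eps^2$, a \emph{renormalized energy} similar to that of Ginzburg--Landau vortices \cite{BBH}, and they identified its gradient with the forces. For screw dislocations in scalar lattice models, expansions of this kind and their consequences for equilibria and dynamics are due to Alicandro, De Luca, Garroni, and Ponsiglione \cite{ADGP} and to Hudson and Ortner \cite{HO}.

For frame indifferent energies, Scardia and Zeppieri \cite{SZ} computed the $\Gamma$-limit at order $\eps^2|\log\eps|$. Their work was extended to a diverging number of dislocations by M\"uller, Scardia, and Zeppieri \cite{MSZ}, by Ginster \cite{Gin}, and, for bodies described as manifolds with defects, by Kupferman and Maor \cite{KM}. We refer to \cite{ADPP} for discrete models and to \cite{GMS} for three-dimensional bodies. These results concern the leading order of the energy. For finitely many dislocations in the plane that order does not depend on their positions, and so it carries no information about the forces. To our knowledge, neither the term of order $\eps^2$ nor the force has been derived from a frame indifferent model, even for densities with quadratic growth.

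\

In Theorem~\ref{main} we prove that the minimal energy of $n$ dislocations located at $a=(a_1,\dots,a_n)$ satisfies
$$
E_\eps(a)=\eps^2\Big(\sum_i\psi_i|\log\eps|+\sum_i\gamma_i+U(a)+o(1)\Big).
$$
Here $\psi_i$ and $U$ are the self-energies and the renormalized energy of the linear theory. The nonlinearity and the structure of the cores enter only through the constants $\gamma_i$. We also prove that the expansion can be differentiated: $-\eps^{-2}\nabla E_\eps$ converges locally uniformly to the Peach--Koehler forces. Hence equilibrium configurations of the dislocations, minimizing or not, converge to classical ones, and so do their motions (Corollary~\ref{cor}). We assume Ball's conditions
\begin{equation}\label{ball}
|DW(F)F^T|+|F^TDW(F)|\le C_0(W(F)+1),
\end{equation}
see \cite{Ball}, which allow $W(F)\to+\infty$ as $\det F\to0$.

Our treatment of the forces rests on an idea that Mora and Scardia \cite{MS} introduced to prove convergence of equilibria of thin plates. One varies a deformation only by composing it with smooth maps, so that just the stresses in \eqref{ball} appear. One then splits the body into a set where the strain is small, on which these stresses are expanded by Taylor's formula, and its complement, on which they are bounded by the energy. We move a dislocation by composing on both sides with the same flow. (Knees and Mielke \cite{KnM} used \eqref{ball} in a related way to differentiate the energy with respect to the length of a crack.)

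The present problem has a difficulty that is absent from \cite{MS}. There the stress is linear in the strain to leading order, and the energy bound makes the bad set negligible. A force is quadratic in the strain, and the bad set could contribute to it at the same order. We have to show that, away from the cores, this set carries energy $o(\eps^2)$. We obtain this from the energy expansion, whose lower bound requires us to detach each core from the rest of the body.

The usual cut-off cannot do this, because it destroys the constraint $\det\nabla y>0$. This obstruction is discussed in \cite{CD,AFGKK}, and for bi-Lipschitz maps it was removed in \cite{BK}. In Proposition~\ref{cut} we use a cut-off made of compositions alone: we lift the deformation to the universal covering of a punctured sphere. The construction is inspired by Kirby's torus trick \cite{Kir} and by Sullivan's hyperbolic version of it \cite{Sul}. To estimate its energy we average over translations, as Conti and Dolzmann do in \cite{CD}. We also borrow two other devices. We measure the energy relative to the linear elastic solution, as in \cite{EOS}, and we make it coercive by adding a null Lagrangian, as in \cite{FT,CDKM}.

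The cut-off is two-dimensional and needs the deformation to be defined on the whole plane, which is why we clamp the body. Traction-free boundaries, collisions of dislocations, and dislocation lines in three dimensions are not covered.

\

Section~2 introduces the model and collects some consequences of \eqref{ball}. In Section~3 we recall the linear theory and state our results. They are proved in Section~4, apart from the cut-off, which is constructed in Section~5.

\section{Setting of the problem}

We write $\M_+$ for the set of $2{\times}2$ matrices with positive determinant, $|\cdot|$ for the Euclidean norm, and $x^\perp:=(-x_2,x_1)$. The disc of centre $x$ and radius $r$ is $B_r(x)$, and $B_r:=B_r(0)$. Divergence and curl act on the rows of a matrix field.

The stored-energy density $W\colon\M\to[0,+\infty]$ is assumed to satisfy \eqref{ball} for all $F\in\M_+$, together with
\begin{align}
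&W\text{ is }C^1\text{ on }\M_+\text{ and }C^3\text{ in a neighbourhood of }SO(2);\label{h1}\\
&W(F)=+\infty\text{ if }\det F\le0,\qquad W(F)\to+\infty\text{ as }\det F\to0^+;\label{h2}\\
&W(RF)=W(F)\quad\text{for }R\in SO(2);\label{h3}\\
&W(\Id)=0,\qquad W(F)\ge c_0\dist^2(F,SO(2)),\quad c_0>0.\label{h4}
\end{align}
An example is the compressible neo-Hookean density
$$
W(F)=|F|^2-2-2\log\det F+(\det F-1)^2 .
$$
We set $\LL:=D^2W(\Id)$, $Q(H):=\LL H:H$, and
$$
\tau(F):=DW(F)F^T,\qquad \mathsf M(F):=W(F)\Id-F^TDW(F).
$$
These are the Kirchhoff stress and the Eshelby stress. To measure the distance from the identity we use
$$
e(F):=|F-\Id|^2+W(F).
$$
Near $\Id$ this is comparable with $|F-\Id|^2$. Outside any neighbourhood of $\Id$ it is comparable with $1+W(F)$, by \eqref{h4}.

\begin{lem}\label{growth}
Let $K\subset\M_+$ be compact. For $F\in\M_+$ and $L,L',M,M'\in K$ we have
\begin{align}
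&W(LFM)+1\le C(W(F)+1),\label{g1}\\
&|W(LFM)-W(L'FM')|\le C(|L-L'|+|M-M'|)(W(F)+1),\label{g2}\\
&e(LFM)\le C\big(e(F)+|LM-\Id|^2\big),\label{g3}\\
&|\tau(F)-\LL(F-\Id)|+|\mathsf M(F)+\LL(F-\Id)|\le Ce(F),\label{g4}
\end{align}
where $C$ depends only on $W$ and $K$.
\end{lem}

\begin{proof}
Along a path $F_t=L_tFM_t$ we have
$$
\tfrac{d}{dt}W(F_t)=\tau(F_t):\dot L_tL_t^{-1}+F_t^TDW(F_t):M_t^{-1}\dot M_t .
$$
Since $\M_+$ is open and connected, two points of $K\cup\{\Id\}$ can be joined, inside a fixed compact subset of $\M_+$, by a path whose length is comparable with their distance. Then \eqref{ball} and Gronwall's lemma give \eqref{g1} and \eqref{g2}; see also \cite{Ball}.

If the right-hand side of \eqref{g3} is small, then $e(LFM)\le C|LFM-\Id|^2$, and \eqref{g3} follows. Otherwise \eqref{g3} follows from \eqref{g1}. Finally, \eqref{g4} is Taylor's formula near $\Id$ and a consequence of \eqref{ball} elsewhere.
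\end{proof}

A map $\varphi\in H^1_{loc}(\R^2;\R^2)$ with $\det\nabla\varphi>0$ a.e.\ has a continuous representative, which we always use, and
\begin{equation}\label{VG}
\osc_{B_t(x)}\varphi\le C\|\nabla\varphi\|_{L^2(B_{2t}(x))}
\end{equation}
with an absolute constant $C$; see \cite{VG} and \cite[Chapter~7]{IM}. We need the following consequence.

\begin{lem}\label{osc}
Let $\varphi$ be as above, let $v:=\varphi-\id$, and suppose that $\fint_{B_{2t}(x_0)}|\nabla v|^2\le\kappa^2\le1$. Then $\osc_{B_t(x_0)}v\le C\sqrt\kappa\,t$.
\end{lem}

\begin{proof}
Let $x\in B_t(x_0)$ and $t':=\sqrt\kappa\,t/2$. By \eqref{VG}, the oscillation of $v$ on $B_{t'}(x)$ is at most $C(t'+\kappa t)$. By the Poincar\'e inequality, the means of $v$ on $B_{t'}(x)$ and on $B_{2t}(x_0)$ differ by at most $C\kappa t^2/t'$.
\end{proof}

\

We now describe the body. Let $\Omega\subset\R^2$ be a bounded, simply connected domain with smooth boundary, and let $\tg$ denote the counterclockwise unit tangent of a closed curve. We fix vectors $b_1,\dots,b_n\in\R^2$ and a smooth function $q\colon\partial\Omega\to\R^2$ with $\int_{\partial\Omega}q=\sum_ib_i$. The positions of the dislocations range over
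$$
\X:=\{a\in\Omega^n:\ a_i\ne a_j\text{ for }i\ne j\}.
$$
Let $k(x):=x^\perp/(2\pi|x|^2)$. For $a\in\X$ we set
$$
p_a:=\sum_ib_i\otimes k(\cdot-a_i)+\nabla w_a ,
$$
where $w_a$ is harmonic, has zero mean on $\partial\Omega$, and is chosen so that $p_a\tg=q$ on $\partial\Omega$. The function $w_a(x)$ is smooth in $(a,x)\in\X\times\overline\Omega$.

The core of the $i$-th dislocation is described by a continuous field $P_i\colon\R^2\to\M_+$ such that
$$
P_i=\Id+b_i\otimes k\quad\text{outside }B_{r_0},
$$
for some $r_0>0$. Inside $B_{r_0}$ the field is arbitrary. The \emph{plastic distortion} of the body is
$$
P_{\eps,a}(x):=\Id+\sum_i\Big(P_i\Big(\frac{x-a_i}{\eps}\Big)-\Id\Big)+\eps\nabla w_a(x).
$$
It maps a material vector to the corresponding vector of the undistorted lattice. Outside the cores $B_{\eps r_0}(a_i)$ it equals $\Id+\eps p_a$. There it is curl free, and its circulation around $a_i$ is the Burgers vector $\eps b_i$. If $a$ varies in a compact subset of $\X$ and $\eps$ is small, the values of $P_{\eps,a}$ lie in a fixed compact subset of $\M_+$.

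The elastic distortion of a deformation $y$ is $F=\nabla y\,P_{\eps,a}^{-1}$. We define
$$
I_\eps(y,a):=\int_\Omega W(\nabla y\,P_{\eps,a}^{-1})\det P_{\eps,a}\,dx,
\qquad
E_\eps(a):=\inf_{y\in\id+H^1_0(\Omega;\R^2)}I_\eps(y,a).
$$
The boundary condition says that each boundary tangent $\tg$ is the image of the lattice vector $\tg+\eps q$. It does not depend on $a$, and $q$ may include an applied strain.

\begin{rem}
Since no convexity is assumed, the infimum need not be attained, and $E_\eps$ need not be differentiable. We shall see that $E_\eps$ is locally Lipschitz. We denote by $\partial E_\eps(a)$ its generalized gradient \cite{Cla}, that is, the convex hull of all limits of $\nabla E_\eps(a')$ as $a'\to a$ through points of differentiability. The elements of $-\partial E_\eps(a)$ are the forces on the dislocations.
\end{rem}

\section{Statement of the main result}

We first recall the linear theory; see \cite{CL,GLP}. For each $i$ there is a unique field $\beta_i$, smooth on $\R^2\setminus\{0\}$ and homogeneous of degree $-1$, such that
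$$
\Div\LL\beta_i=0,\qquad\curl(\beta_i+b_i\otimes k)=0\qquad\text{in }\mathcal D'(\R^2).
$$
It has the form $\beta_i=\nabla u_i-b_i\otimes k$, where $u_i(sx)=u_i(x)+c_i\log s$ for $s>0$ and some $c_i\in\R^2$. The self-energy is
$$
\psi_i:=\frac12\int_{\partial B_1}Q(\beta_i)\,d\mathcal H^1 .
$$
For $a\in\X$ the displacement, strain, and stress in the body are
$$
u_a:=\sum_iu_i(\cdot-a_i)+w_a+h_a,\qquad \beta_a:=\nabla u_a-p_a,\qquad\sigma_a:=\LL\beta_a .
$$
Here $h_a$ solves $\Div\LL\nabla h_a=0$ in $\Omega$, with boundary values chosen so that $u_a=0$ on $\partial\Omega$. It is smooth in $(a,x)\in\X\times\overline\Omega$. We have $\beta_a=\sum_i\beta_i(\cdot-a_i)+\nabla h_a$, and $\Div\sigma_a=0$ in $\mathcal D'(\Omega)$.

Let $\Omega_r(a):=\Omega\setminus\bigcup_iB_r(a_i)$. The \emph{renormalized energy} is
\begin{equation}\label{U}
U(a):=\lim_{r\to0}\Big(\frac12\int_{\Omega_r(a)}Q(\beta_a)\,dx-\sum_i\psi_i|\log r|\Big).
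\end{equation}
The limit is locally uniform and $U$ is continuous, because $Q(\beta_a)-Q(\beta_i(\cdot-a_i))=O(|x-a_i|^{-1})$ near $a_i$.

The \emph{Peach--Koehler force} is $f=(f_1,\dots,f_n)$, where
$$
f_i(a):=\big(\sigma_a^{(i)}(a_i)\,b_i\big)^\perp,\qquad \sigma_a^{(i)}:=\sigma_a-\LL\beta_i(\cdot-a_i).
$$
It is a smooth function of $a$. If $\zeta\in C_c^\infty(\Omega;\R^2)$ equals a constant $\delta_i$ near each $a_i$, then Eshelby's formula \cite{Esh} reads
\begin{equation}\label{esh}
\int_\Omega\Sigma_a:\nabla\zeta\,dx=-\sum_if_i(a)\cdot\delta_i,\qquad \Sigma_a:=\tfrac12Q(\beta_a)\Id-\beta_a^T\sigma_a .
\end{equation}
Indeed, $\Sigma_a$ is divergence free away from the points $a_i$, so its flux through $\partial B_r(a_i)$ does not depend on $r$ for small $r$. Insert $\beta_a=\beta_i(\cdot-a_i)+\text{const}+O(r)$ in this flux. The part that is quadratic in $\beta_i$ is a multiple of $1/r$, and so it must vanish. The mixed part equals $f_i(a)$, since $\int_{\partial B_r}\LL\beta_i\,\nu=0$ and $\int_{\partial B_r}\beta_i\tg=-b_i$.

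We can now state our theorem.

\begin{thm}\label{main}
Assume \eqref{ball} and \eqref{h1}--\eqref{h4}. Then the limits
\begin{equation}\label{gamma}
\gamma_i:=\lim_{R\to\infty}\Big(\inf_{Y=\id+u_i\text{ on }\partial B_R}\int_{B_R}W(\nabla Y P_i^{-1})\det P_i\,dx-\psi_i\log R\Big),
\end{equation}
where the infimum is over $Y\in H^1(B_R;\R^2)$, exist and are finite. Moreover, the following hold as $\eps\to0$.
\begin{itemize}
\item[(i)] (energy) Locally uniformly in $\X$,
$$
\frac{E_\eps(a)}{\eps^2}-\sum_i\psi_i|\log\eps|\ \to\ U(a)+\sum_i\gamma_i .
$$
\item[(ii)] (strain and stress) Let $a^\eps\to a\in\X$, and let $y^\eps\in\id+H^1_0(\Omega;\R^2)$ satisfy
\begin{equation}\label{almost}
I_\eps(y^\eps,a^\eps)\le E_\eps(a^\eps)+o(\eps^2).
\end{equation}
Then the elastic distortions $F^\eps:=\nabla y^\eps P_{\eps,a^\eps}^{-1}$ satisfy
$$
\frac{F^\eps-\Id}{\eps}\to\beta_a\ \text{ in }L^2(\Omega_r(a))\text{ for all }r>0,\qquad
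\frac{\tau(F^\eps)}{\eps}\to\sigma_a\ \text{ in }L^1(\Omega).
$$
\item[(iii)] (forces) Let $\mathcal K\subset\X$ be compact. For small $\eps$ the function $E_\eps$ is Lipschitz near $\mathcal K$, and
$$
\sup_{a\in\mathcal K}\ \sup_{\eta\in\partial E_\eps(a)}\Big|\frac{\eta}{\eps^2}+f(a)\Big|\to0 .
$$
\end{itemize}
\end{thm}

Assertions (i) and (iii) recover the classical identity $f=-\nabla U$. They also have the following consequences.

\begin{cor}\label{cor}
Assume the hypotheses of Theorem~\ref{main}.
\begin{itemize}
\item[(i)] (equilibria) If $0\in\partial E_\eps(a^\eps)$ and $a^\eps\to a\in\X$, then $f(a)=0$. Conversely, if $f(a)=0$ and $Df(a)$ is invertible, then there are $a^\eps\to a$ with $0\in\partial E_\eps(a^\eps)$.
\item[(ii)] (motion) Let $\mathbb B$ be a constant $2n{\times}2n$ mobility matrix, and let $a\colon[0,T]\to\X$ solve $\dot a=\mathbb Bf(a)$. Let $a^\eps_0\to a(0)$. For small $\eps$ the problem
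$$
\dot a^\eps\in-\eps^{-2}\,\mathbb B\,\partial E_\eps(a^\eps),\qquad a^\eps(0)=a_0^\eps,
$$
has solutions on $[0,T]$, and all of them converge uniformly to $a$.
\end{itemize}
\end{cor}

\begin{rem}
The matrix $\mathbb B$ may be degenerate. For instance, the block diagonal matrix with blocks $b_i\otimes b_i$ describes pure glide.
\end{rem}

\section{Proof of Theorem~\ref{main}}

We shall use the following cut-off, whose proof is postponed to Section~5. For $R\ge1$ let
$$
\omega_R(x):=\min\Big\{\frac{|x|^2}{R^2}+\frac1R,\ \frac{R^4}{|x|^4}\Big\}.
$$

\begin{prop}\label{cut}
There are constants $\theta\in(0,1)$, $R_0$, and $C$, depending only on $W$, with the following property. Let $R\ge R_0$, and let $\varphi\in H^1_{loc}(\R^2;\R^2)$ satisfy $\int_{\R^2}e(\nabla\varphi)\,dx\le\sqrt R$. Then there is $\varphi^+\in\id+H^1_0(B_R;\R^2)$ such that $\nabla\varphi^+=\nabla\varphi$ in $B_{\theta R}$ and
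$$
\int_{B_R\setminus B_{\theta R}}e(\nabla\varphi^+)\,dx\le C\int_{\R^2}e(\nabla\varphi)\,\omega_R\,dx .
$$
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
The positions $a$ vary in a compact subset of $\X$, and $\eps$ is small. All constants and all error terms are uniform with respect to $a$. We write $P$ for $P_{\eps,a}$.

\medskip
\textit{Step 1. A reference deformation.}
Choose $r_1\ge r_0$ and smooth functions $\bar u_i$ on $\R^2$ with $\bar u_i=u_i$ outside $B_{r_1}$ and $|\nabla\bar u_i|\le\frac14$. To obtain them, interpolate between $u_i$ and the constant $c_i\log r_1$ on $B_{r_1}\setminus B_{r_1/2}$, with $r_1$ large. Then $Y_i:=\id+\bar u_i$ is a diffeomorphism of $\R^2$. By cutting off the stream functions of the rows of $\LL\beta_i$, we also find smooth divergence free fields $\bar\sigma_i$ that agree with $\LL\beta_i$ outside $B_{r_1}$. On $\Omega$ we define
\begin{align*}
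\bar y(x)&:=x+\eps\sum_i\Big(\bar u_i\Big(\frac{x-a_i}\eps\Big)+c_i\log\eps\Big)+\eps(w_a+h_a)(x),\\
\bar\sigma(x)&:=\sum_i\bar\sigma_i\Big(\frac{x-a_i}\eps\Big)+\eps\LL\nabla h_a(x).
\end{align*}
Then $\Div\bar\sigma=0$, and in $\Omega_{\eps r_1}(a)$ we have $\bar y=\id+\eps u_a$ and $\bar\sigma=\eps\sigma_a$. We extend $\bar y$ by the identity outside $\Omega$. Since $|\nabla\bar y-\Id|\le\frac12$, this gives a bi-Lipschitz homeomorphism of $\R^2$ that maps $\Omega$ onto itself.

Set $\bar F:=\nabla\bar y\,P^{-1}$ and $\lambda(x):=\max_i\eps/(\eps+|x-a_i|)$. The values of $\bar F$ lie in a fixed compact subset of $\M_+$. In $\Omega$ we have
\begin{equation}\label{ref}
|P-\Id|+|\nabla\bar y-\Id|+|\bar\sigma|\le C\lambda,\qquad |\LL(\bar F-\Id)-\bar\sigma|\le C\lambda^2,
\end{equation}
because $\bar F=\Id+\eps\beta_a+O(\lambda^2)$ in $\Omega_{\eps r_1}(a)$, while $\lambda\ge c$ in the rest of $\Omega$.

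By \eqref{h1} we have $W(\nabla Y_iP_i^{-1})\det P_i=\frac12Q(\beta_i)+O(|x|^{-3})$ at infinity. Hence the limits
$$
\bar\gamma_i:=\lim_{R\to\infty}\Big(\int_{B_R}W(\nabla Y_iP_i^{-1})\det P_i\,dx-\psi_i\log R\Big)
$$
exist. Fix $R\ge r_1$. In the same way, $W(\bar F)\det P=\frac12\eps^2Q(\beta_a)+O(\lambda^3)$ in $\Omega_{\eps R}(a)$, and the integral of $\lambda^3$ over this set is at most $C\eps^2/R$. Moreover, $P(a_i+\eps z)\to P_i(z)$ and $\nabla\bar y(a_i+\eps z)\to\nabla Y_i(z)$ uniformly for $z\in B_R$. We use \eqref{U}, let $\eps\to0$, and then let $R\to\infty$. This gives
\begin{equation}\label{refenergy}
I_\eps(\bar y,a)=\eps^2\Big(\sum_i\psi_i|\log\eps|+\sum_i\bar\gamma_i+U(a)+o(1)\Big).
\end{equation}

\medskip
\textit{Step 2. The relative energy.}
Every admissible deformation can be written as $y=\varphi\circ\bar y$ with $\varphi\in\id+H^1_0(\Omega;\R^2)$. We extend $\varphi$ by the identity. Changing variables to $\xi=\bar y(x)$ gives
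$$
I_\eps(y,a)=J(\varphi):=\int_\Omega\frac{W(\nabla\varphi\,A)}{\det A}\,d\xi,\qquad A:=\bar F\circ\bar y^{-1}.
$$
Let $\xi_i:=\bar y(a_i)$ and $\bar\lambda(\xi):=\max_i\eps/(\eps+|\xi-\xi_i|)$, which is comparable with $\lambda\circ\bar y^{-1}$. The Piola transform
$$
T:=\Big(\frac{\bar\sigma\,\nabla\bar y^{\,T}}{\det\nabla\bar y}\Big)\circ\bar y^{-1}
$$
is bounded and divergence free. By \eqref{ref} and \eqref{g4},
\begin{equation}\label{AT}
|A-\Id|\le C\bar\lambda,\qquad\Big|\frac{\tau(A)}{\det A}-T\Big|\le C\bar\lambda^2 .
\end{equation}
For a constant $\mu>0$ to be chosen, we define
$$
\W(\xi,G):=\frac{W(GA(\xi))-W(A(\xi))}{\det A(\xi)}-T(\xi):(G-\Id)+\mu\det(G-\Id).
$$
The last two terms integrate to zero when $G-\Id$ is the gradient of a function in $H^1_0$. Therefore
\begin{equation}\label{rel}
J(\varphi)-J(\id)=\int_\Omega\W(\xi,\nabla\varphi)\,d\xi .
\end{equation}
We claim that, if $\mu$ is small enough,
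\begin{equation}\label{coer}
c\,e(G)-C\bar\lambda^4\le\W(\xi,G)\le Ce(G)+C\bar\lambda^4\qquad\text{for all }G\in\M_+ .
\end{equation}
For $B$ in a compact subset of $\M_+$ containing the values of $A$, let
$$
\mathcal R(B,G):=\frac{W(GB)-W(B)-\tau(B):(G-\Id)}{\det B}+\mu\det(G-\Id).
$$
By \eqref{AT} and Young's inequality, it suffices to prove
\begin{equation}\label{coer2}
c\,e(G)-C|B-\Id|^4\le\mathcal R(B,G)\le Ce(G)+C|B-\Id|^4 .
\end{equation}

Write $G=O+N$ with $O\in SO(2)$ and $|N|=\dist(G,SO(2))$. Since $\det(O-\Id)=\frac12|O-\Id|^2$, we have
$$
\det(G-\Id)\ge\tfrac12|O-\Id|^2-|O-\Id||N|-\tfrac12|N|^2\ge\tfrac18|G-\Id|^2-2|N|^2 .
$$
If $\mu\le c_0/4$, it follows from \eqref{h4} that
$$
\tfrac12W(G)+\tfrac\mu8|G-\Id|^2\le\mathcal R(\Id,G)\le Ce(G).
$$
For $B$ near $\Id$ we also have $|\mathcal R(B,G)-\mathcal R(\Id,G)|\le C|B-\Id|\,e(G)$. This follows from Taylor's formula if $G$ is near $\Id$, and from \eqref{g2} otherwise. Thus \eqref{coer2} holds when $|B-\Id|$ is below some threshold depending on $\mu$.

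For the remaining $B$, the term $C|B-\Id|^4$ absorbs additive constants. By \eqref{g1} we have $c_1e(G)-C\le W(GB)/\det B\le Ce(G)+C$, with $c_1>0$ independent of $\mu$. Hence \eqref{coer2} holds for these $B$ too, if $\mu\le c_1$. This proves \eqref{coer}.

Since $\int\bar\lambda^4\le C\eps^2$, we deduce from \eqref{rel} and \eqref{coer} that
\begin{equation}\label{apriori}
J(\varphi)-J(\id)\ge c\int_{\R^2}e(\nabla\varphi)\,d\xi-C\eps^2 .
\end{equation}

\medskip
\textit{Step 3. Core energies and upper bound.}
Let $A_i:=(\nabla Y_iP_i^{-1})\circ(Y_i-Y_i(0))^{-1}$. Then $A(\xi_i+\eps z)\to A_i(z)$ locally uniformly in $z$. Define
$$
g_i(R):=\inf_{\varphi\in\id+H^1_0(B_R;\R^2)}\int_{B_R}\frac{W(\nabla\varphi\,A_i)-W(A_i)}{\det A_i}\,dz ,
$$
and define $g_{i,\eps}(R)$ in the same way, with $A(\xi_i+\eps\,\cdot)$ in place of $A_i$. Both are nonincreasing in $R$.

In these infima it is enough to consider maps whose energy does not exceed that of the identity. For such maps $\int_{B_R}W(\nabla\varphi)\le C(R)$. Hence \eqref{g2} gives
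\begin{equation}\label{gconv}
g_{i,\eps}(R)\to g_i(R)\qquad\text{for every fixed }R .
\end{equation}
By \eqref{apriori} and \eqref{gconv}, $g_i(R)\ge-C$ with $C$ independent of $R$. So $g_i:=\lim_{R\to\infty}g_i(R)$ is finite.

Up to a translation, the competitors in \eqref{gamma} are the maps $\varphi\circ(Y_i-Y_i(0))$, where $\varphi$ equals the identity on the boundary of $Y_i(B_R)-Y_i(0)$. This set lies between $B_{R/2}$ and $B_{2R}$. Therefore the limit in \eqref{gamma} exists, and
\begin{equation}\label{gammasum}
\gamma_i=\bar\gamma_i+g_i .
\end{equation}

For fixed $R$ and small $\eps$, the discs $B_{\eps R}(\xi_i)$ are disjoint and contained in $\Omega$. Taking $\varphi$ equal to the identity outside these discs, we obtain
\begin{equation}\label{upper}
E_\eps(a)\le J(\id)+\eps^2\Big(\sum_ig_i+o(1)\Big).
\end{equation}

\medskip
\textit{Step 4. Lower bound.}
Suppose that $J(\varphi)\le J(\id)+\eps^2$. By \eqref{apriori},
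\begin{equation}\label{bound}
\int_{\R^2}e(\nabla\varphi)\,d\xi\le C\eps^2 .
\end{equation}
Fix a large integer $m$ and let $\varphi_i(z):=\eps^{-1}\varphi(\xi_i+\eps z)$, so that $\int e(\nabla\varphi_i)\le C$. Since $\sum_{j\ge0}\omega_{2^j}\le C$ pointwise, there is $R_i=2^j$ with $m<j\le2m$ such that
$$
\int_{\R^2}e(\nabla\varphi_i)\,\omega_{R_i}\,dz\le\frac Cm .
$$
We apply Proposition~\ref{cut} to $\varphi_i$ with $R=R_i$. The map $\varphi_i^+$ is a competitor for $g_{i,\eps}(R_i)$. Using \eqref{rel} for its rescaling, and the upper bound in \eqref{coer} on the annulus, we get
\begin{align*}
g_{i,\eps}(4^m)\le g_{i,\eps}(R_i)&\le\int_{B_{R_i}}\W(\xi_i+\eps z,\nabla\varphi_i^+)\,dz\\
&\le\frac1{\eps^2}\int_{B_{\eps\theta R_i}(\xi_i)}\W(\xi,\nabla\varphi)\,d\xi+\frac Cm+\frac C{R_i^2}.
\end{align*}
Outside the discs $B_{\eps\theta R_i}(\xi_i)$ we use the lower bound in \eqref{coer}. The integral of $\bar\lambda^4$ over that region is at most $C\eps^24^{-m}$. Summing, we find for small $\eps$
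\begin{equation}\label{lower}
\frac{J(\varphi)-J(\id)}{\eps^2}\ge\sum_ig_{i,\eps}(4^m)+\frac c{\eps^2}\int_{\Omega\setminus\bigcup_iB_{4^m\eps}(\xi_i)}e(\nabla\varphi)\,d\xi-\frac Cm ,
\end{equation}
with $c$ and $C$ independent of $m$.

We let $\eps\to0$ and then $m\to\infty$. By \eqref{gconv}, equality holds in \eqref{upper}. Together with \eqref{refenergy} and \eqref{gammasum}, this proves (i).

\medskip
\textit{Step 5. Convergence of strains and stresses.}
Let $a^\eps\to a$, and let $y^\eps=\varphi^\eps\circ\bar y$ satisfy \eqref{almost}. Here $\bar y$ and $\bar F$ correspond to $a^\eps$, and we write $\Omega_r:=\Omega_r(a)$. Comparing \eqref{upper} with \eqref{lower}, we see that
\begin{equation}\label{noconc}
\int_{\Omega_r}e(\nabla\varphi^\eps\circ\bar y)\,dx=o(\eps^2)\qquad\text{for every }r>0 .
\end{equation}
We have $F^\eps=(\nabla\varphi^\eps\circ\bar y)\bar F$. By \eqref{bound} and \eqref{noconc}, the fields $(F^\eps-\bar F)/\eps$ are bounded in $L^2(\Omega)$ and tend to zero in each $L^2(\Omega_r)$. Hence they tend to zero in $L^1(\Omega)$. On the other hand, $(\bar F-\Id)/\eps\to\beta_a$ uniformly on each $\Omega_r$ and, by \eqref{ref}, in $L^1(\Omega)$. Thus
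\begin{equation}\label{strain}
G^\eps:=\frac{F^\eps-\Id}\eps\to\beta_a\qquad\text{in }L^1(\Omega)\text{ and in each }L^2(\Omega_r).
\end{equation}
The same argument shows that $(y^\eps-\bar y)/\eps$ tends to zero in $W_0^{1,1}(\Omega)$, and hence in $L^2(\Omega)$. Lemma~\ref{osc}, applied on a disc containing $\overline\Omega$, gives $\|\varphi^\eps-\id\|_\infty\le C\sqrt\eps$. Therefore
\begin{equation}\label{disp}
y^\eps\to\id\ \text{ uniformly},\qquad\frac{y^\eps-\id}\eps\to u_a\ \text{ in }L^2(\Omega).
\end{equation}

By \eqref{g3},
\begin{equation}\label{eF}
e(F^\eps)\le C\big(e(\nabla\varphi^\eps\circ\bar y)+\lambda^2\big).
\end{equation}
So the integral of $e(F^\eps)$ is $O(\eps^2|\log\eps|)$ on $\Omega$ and $O(\eps^2)$ on $\Omega_r$. Now \eqref{g4} and \eqref{strain} give
\begin{equation}\label{stress}
\frac{\tau(F^\eps)}\eps\to\sigma_a,\qquad\frac{\mathsf M(F^\eps)}\eps\to-\sigma_a\qquad\text{in }L^1(\Omega).
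\end{equation}
This proves (ii).

\medskip
\textit{Step 6. Moving the dislocations.}
Fix $\bar a\in\X$ and $r>0$ such that the closed discs $\overline B_{4r}(\bar a_i)$ are disjoint and contained in $\Omega$. Fix $\chi\in C_c^\infty(B_{4r})$ with $\chi=1$ on $B_{3r}$. For $\delta\in(\R^2)^n$ with $|\delta|\le1$, let $X_t$ be the flow of
$$
\zeta:=\sum_i\chi(\cdot-\bar a_i)\,\delta_i .
$$
If $|a-\bar a|<r$ and $|t|<r$, then $X_t$ is the translation by $t\delta_i$ on $B_r(a_i)$.

Given a deformation $y$ of finite energy, we set
$$
y_t:=X_t\circ y\circ X_t^{-1},
$$
which satisfies the boundary condition. A change of variables gives
$$
I_\eps(y_t,a+t\delta)=\int_\Omega W\big(\nabla X_t(y)\,\nabla y\,\tilde P_t^{-1}\big)\det\tilde P_t\,dx,\qquad\tilde P_t:=(P_{\eps,a+t\delta}\circ X_t)\nabla X_t .
$$
The cores are moved rigidly. Hence
$$
\tilde P_t-P=\nabla X_t-\Id+\eps\big((p_{a+t\delta}\circ X_t)\nabla X_t-p_a\big).
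$$
The singularities of the field in the last bracket cancel, so it extends smoothly to $\overline\Omega$. It is curl free, and its tangential trace on $\partial\Omega$ is zero. As $\Omega$ is simply connected, it is the gradient of a function that vanishes on $\partial\Omega$. Consequently
$$
\partial_t\tilde P_t|_{t=0}=\nabla\zeta+\eps\nabla\ell_a,\qquad\ell_a=0\text{ on }\partial\Omega,
$$
where $\ell_a(x)$ is smooth in $(a,x)$ and does not depend on $\eps$.

By \eqref{ball} and \eqref{g1} we may differentiate under the integral sign. The function $t\mapsto I_\eps(y_t,a+t\delta)$ is of class $C^1$, and its derivative is $\G_\eps(y_t,a+t\delta)$, where
\begin{equation}\label{G}
\G_\eps(y,a):=\int_\Omega\Big(\tau(F):\nabla\zeta(y)+\mathsf M(F):(\nabla\zeta+\eps\nabla\ell_a)P^{-1}\Big)\det P\,dx
\end{equation}
and $F=\nabla yP^{-1}$. By \eqref{ball} we have $|\G_\eps(y,a)|\le C(I_\eps(y,a)+1)$. Gronwall's lemma then gives
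\begin{equation}\label{gron}
I_\eps(y_t,a+t\delta)+1\le e^{C|t|}\big(I_\eps(y,a)+1\big).
\end{equation}
In particular, $E_\eps$ is Lipschitz near $\bar a$, with a constant independent of $\eps$.

\medskip
\textit{Step 7. The limit of the first variation.}
We claim that, if $a^\eps\to\bar a$ and $y^\eps$ satisfies \eqref{almost}, then
\begin{equation}\label{limG}
\frac1{\eps^2}\G_\eps(y^\eps,a^\eps)\to-\sum_if_i(\bar a)\cdot\delta_i .
\end{equation}
In this step $u,p,\beta,\sigma,\Sigma,\ell$, and $\Omega_r$ refer to $\bar a$. We split \eqref{G} into four terms:
\begin{align*}
\G^1&:=\int_\Omega\big(\tau(F^\eps)+\mathsf M(F^\eps)\big):\nabla\zeta\,\det P\,dx,\\
\G^2&:=\int_\Omega\tau(F^\eps):\big(\nabla\zeta(y^\eps)-\nabla\zeta\big)\det P\,dx,\\
\G^3&:=\int_\Omega\mathsf M(F^\eps):\nabla\zeta\,(P^{-1}-\Id)\det P\,dx,\\
\G^4&:=\eps\int_\Omega\mathsf M(F^\eps):\nabla\ell_{a^\eps}P^{-1}\det P\,dx .
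\end{align*}
By \eqref{disp}, the first three integrands vanish outside $\Omega_r$ for small $\eps$. On $\Omega_r$ we have $(P-\Id)/\eps\to p$ uniformly.

To treat $\G^1$ we use the splitting of \cite{MS}. Let
$$
D_\eps:=\{x\in\Omega_r:\ |G^\eps(x)|\le\eps^{-1/2}\}.
$$
By \eqref{strain} we have $|\Omega_r\setminus D_\eps|\le C\eps$. We note the identity
$$
\tau(F)+\mathsf M(F)=W(F)\Id+DW(F)(F-\Id)^T-(F-\Id)^TDW(F).
$$
On $D_\eps$, Taylor's formula gives
$$
\frac{\tau(F^\eps)+\mathsf M(F^\eps)}{\eps^2}=\tfrac12Q(G^\eps)\Id+\LL G^\eps(G^\eps)^T-(G^\eps)^T\LL G^\eps+O\big(\eps^{1/2}|G^\eps|^2\big).
$$
On the complement we use \eqref{g4}, \eqref{eF}, and \eqref{noconc}:
$$
\int_{\Omega_r\setminus D_\eps}|\tau(F^\eps)+\mathsf M(F^\eps)|\,dx\le C\int_{\Omega_r}e(\nabla\varphi^\eps\circ\bar y)\,dx+C\eps^2|\Omega_r\setminus D_\eps|=o(\eps^2).
$$
Since $G^\eps\to\beta$ strongly in $L^2(\Omega_r)$, we conclude that
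\begin{equation}\label{G1}
\frac{\G^1}{\eps^2}\to\int_\Omega\big(\Sigma:\nabla\zeta+\sigma:\nabla\zeta\,\beta\big)\,dx .
\end{equation}

In $\G^2$ and $\G^3$ we replace $\tau(F^\eps)$ by $\eps\LL G^\eps$ and $\mathsf M(F^\eps)$ by $-\eps\LL G^\eps$. By \eqref{g4} the errors are $O(\eps^2)$ in $L^1(\Omega_r)$. They are multiplied by functions that tend to zero uniformly, so they are negligible. By \eqref{disp},
$$
\frac{\nabla\zeta(y^\eps)-\nabla\zeta}\eps\to(u\cdot\nabla)\nabla\zeta\qquad\text{in }L^2(\Omega).
$$
Hence
\begin{equation}\label{G23}
\frac{\G^2+\G^3}{\eps^2}\to\int_\Omega\sigma:\big((u\cdot\nabla)\nabla\zeta+\nabla\zeta\,p\big)\,dx .
\end{equation}

Finally, $P^{-1}\det P$ is bounded and tends to $\Id$ a.e. By \eqref{stress},
$$
\frac{\G^4}{\eps^2}\to-\int_\Omega\sigma:\nabla\ell\,dx=0,
$$
because $\Div\sigma=0$ and $\ell=0$ on $\partial\Omega$.

We now add \eqref{G1} and \eqref{G23}. Since $\beta+p=\nabla u$, the terms other than $\Sigma:\nabla\zeta$ combine to
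$$
\int_\Omega\sigma:\nabla(\nabla\zeta\,u)\,dx=0,
$$
where $\nabla\zeta\,u$ is smooth and compactly supported. So \eqref{limG} follows from \eqref{esh}.

\medskip
\textit{Step 8. Convergence of the forces.}
Let $a^\eps\to\bar a$, and suppose that $E_\eps$ is differentiable at $a^\eps$. Choose $t_\eps\in(0,\eps^3)$ so small that
$$
\nabla E_\eps(a^\eps)\cdot\delta\le\frac{E_\eps(a^\eps+t_\eps\delta)-E_\eps(a^\eps)}{t_\eps}+\eps^3 .
$$
Then choose $y^\eps$ with $I_\eps(y^\eps,a^\eps)\le E_\eps(a^\eps)+\eps^3t_\eps$. We use $y^\eps_{t_\eps}$ as a competitor at $a^\eps+t_\eps\delta$. By the mean value theorem there is $s_\eps\in(0,t_\eps)$ such that
$$
\nabla E_\eps(a^\eps)\cdot\delta\le\G_\eps(y^\eps_{s_\eps},a^\eps+s_\eps\delta)+2\eps^3 .
$$
By \eqref{gron} and the Lipschitz bound on $E_\eps$, the pair $(y^\eps_{s_\eps},a^\eps+s_\eps\delta)$ satisfies \eqref{almost} with error $O(\eps^3)$. So \eqref{limG} gives
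$$
\limsup_{\eps\to0}\eps^{-2}\nabla E_\eps(a^\eps)\cdot\delta\le-f(\bar a)\cdot\delta .
$$
The same holds for $-\delta$. Therefore $\eps^{-2}\nabla E_\eps(a^\eps)\to-f(\bar a)$.

The sequence $a^\eps$ and the point $\bar a$ were arbitrary, and $f$ is continuous. Hence the convergence is uniform over the points of differentiability in any compact subset of $\X$. Taking limits and convex hulls proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The set-valued map $\partial E_\eps$ is upper semicontinuous, with nonempty compact convex values \cite{Cla}.

The first assertion of (i) is immediate from Theorem~\ref{main}(iii). For the converse, consider the map
$$
a'\mapsto a'+\eps^{-2}Df(a)^{-1}\partial E_\eps(a').
$$
On a closed ball of small radius $\varrho$ about $a$, it converges uniformly to $a'\mapsto a'-Df(a)^{-1}f(a')=a+O(\varrho^2)$. For small $\eps$ it therefore maps this ball into itself, and Kakutani's theorem gives a fixed point. At this point $0\in\partial E_\eps$, and $\varrho$ can be taken arbitrarily small.

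In (ii), solutions exist as long as they remain in a fixed compact neighbourhood of $a([0,T])$; see \cite[Chapter~2]{AC}. There they satisfy $|\dot a^\eps-\mathbb Bf(a^\eps)|\le o(1)$. Since $f$ is smooth, Gronwall's lemma shows that they stay in this neighbourhood up to time $T$ and converge to $a$.
\end{proof}

\section{Proof of Proposition~\ref{cut}}

We identify $\R^2$ with $\C$ and write $\hat\C$ for the Riemann sphere. We use Koebe's theorems \cite[Chapter~1]{Pom} in the following form. If $g\colon B_d(w)\to B_{1/2}$ is holomorphic and injective, and $|w'-w|\le d/2$, then
\begin{equation}\label{koebe}
\begin{gathered}
\frac1C\le\Big|\frac{g'(w')}{g'(w)}\Big|\le C,\qquad\Big|\frac{g'(w')}{g'(w)}-1\Big|\le C\frac{|w'-w|}d,\\
|g(w')-g(w)|\le C\dist(g(w),\partial B_{1/2})\frac{|w'-w|}d ,
\end{gathered}
\end{equation}
with an absolute constant $C$. For $t>0$ we denote by $\chi_t$ a standard radial cut-off function, equal to $1$ on $B_t$ and supported in $B_{2t}$. We set $\omega(x):=\min\{1,|x|^{-4}\}$.

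\begin{proof}[Proof of Proposition~\ref{cut}]
Replace $\varphi$ by $R^{-1}\varphi(R\,\cdot)$, and put $\rho:=R^{-1/2}$ and $v:=\varphi-\id$. After adding a constant we may assume that $\int_{B_1}v=0$. The hypothesis becomes $\int e(\nabla\varphi)\le\rho^3$, where $\rho$ is as small as we wish. Let
$$
\E:=\int_{\R^2}e(\nabla\varphi)\min\{|x|^2+\rho^2,|x|^{-4}\}\,dx\le C\rho^3 .
$$
We must find $\varphi^+\in\id+H^1_0(B_1;\R^2)$ with $\varphi^+=\varphi$ in $B_\theta$ and $\int_{B_1\setminus B_\theta}e(\nabla\varphi^+)\le C\E$.

\medskip
\textit{Step 1. A covering map.}
The sphere with three points removed is universally covered by a disc. Composing with a M\"obius transformation, we obtain a set $S\subset\C\setminus\{0\}$ of three points and a holomorphic universal covering
$$
\Psi\colon B_{1/2}\to\hat\C\setminus S,\qquad\Psi(0)=0,\quad\Psi'(0)=1 .
$$
Let $g_0$ be the local inverse of $\Psi$ with $g_0(0)=0$, so that $g_0(w)=w+O(|w|^2)$. We fix $r\in(0,\frac1{20})$ so small that $g_0$ is defined on $B_{9r}$, the discs $B_{9r}$ and $B_{2r}(s)$, $s\in S$, are pairwise disjoint, and
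$$
\Theta:=\id+\chi_{4r}\,(g_0-\id)
$$
satisfies $|\nabla\Theta-\Id|\le\frac12$. Then $\Theta$ is a diffeomorphism of $B_{1/2}$ that equals the identity near the boundary. The map
$$
\Pi:=\Psi\circ\Theta\colon B_{1/2}\to\hat\C\setminus S
$$
is a smooth covering, and $\Pi=\id$ on $B_{4r}$. These objects do not depend on $\varphi$ or $\rho$. We shall take $\theta:=2r$.

Let $\mathfrak m$ be the image under $\Pi$ of Lebesgue measure on $B_{1/2}$. It is finite and absolutely continuous. Choose $L$ with $S\subset B_L$. The set $\{|w|>L\}\cup\{\infty\}$ is a disc in $\hat\C\setminus S$. On it the branches of $\Psi^{-1}$ have the form $g_j(1/w)$, where the $g_j\colon B_{1/L}\to B_{1/2}$ are injective and have disjoint images. By \eqref{koebe}, $\sum_j|g_j'|^2\le C$ on $B_{1/(2L)}$. So the density of $\mathfrak m$ is at most $C|w|^{-4}$ for $|w|\ge2L$. By Fubini's theorem it follows that
\begin{equation}\label{avg}
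\fint_{B_r}\int_\C\phi(w+\xi)\,d\mathfrak m(w)\,d\xi\le C\int_\C\phi\,\omega\,dx\qquad\text{for every Borel }\phi\ge0 .
\end{equation}

\medskip
\textit{Step 2. Shrinking the centre.}
Lemma~\ref{osc}, with $\kappa=\rho^{1/2}$, gives $\osc_{B_t}v\le C\rho^{1/4}t$ for all $t\ge\rho$. The Poincar\'e inequality on dyadic discs shows that the means of $v$ on $B_\rho$ and on $B_1$ differ by at most $C\rho^{3/2}|\log\rho|$. Hence
\begin{equation}\label{close}
|v(x)|\le C\rho^{1/4}(|x|+\rho)\qquad\text{for all }x .
\end{equation}
Since $v$ has zero mean on $B_1$, the Hardy--Poincar\'e inequality gives
\begin{equation}\label{hardy}
\int_{B_1}|v|^2\,dx\le C\int_{B_1}|x|^2|\nabla v|^2\,dx\le C\E .
\end{equation}

Let $\eta$ be a smooth nondecreasing function with $\eta(t)=t$ for $t\le\frac12$ and $\eta(t)=1$ for $t\ge1$. Set
$$
\Xi(x):=\eta\Big(\frac{\sqrt{|x|^2+\rho^2}}r\Big)\,x,\qquad\varphi_1:=\Xi\circ\varphi\circ\Xi^{-1},\qquad v_1:=\varphi_1-\id .
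$$
The map $\Xi$ is an orientation preserving diffeomorphism that equals the identity outside $B_r$. We have $|\nabla^2\Xi|\le C$, and on $B_1$ both singular values of $\nabla\Xi$ are comparable with $|x|+\rho$. By \eqref{close},
\begin{equation}\label{phi1}
\varphi_1=\varphi\ \text{ outside }B_{3r/2},\qquad|v_1(x)|\le C\rho^{1/4}(1+|x|).
\end{equation}
For $x\in B_{3r/2}$ we have $\nabla\varphi_1(\Xi(x))=L\,\nabla\varphi(x)\,M$, where
$$
L:=\frac{\nabla\Xi(\varphi(x))}{|x|+\rho},\qquad M:=(|x|+\rho)\nabla\Xi(x)^{-1}.
$$
By \eqref{close} these matrices lie in a fixed compact subset of $\M_+$, and $|LM-\Id|\le C|v(x)|/(|x|+\rho)$. We also have $\det\nabla\Xi\le C(|x|+\rho)^2$ and $|v_1\circ\Xi|\le C|v|$. So \eqref{g3} and \eqref{hardy} yield
$$
\int_\C e(\nabla\varphi_1)\,\omega\,dx+\int_{B_1}|v_1|^2\,dx\le C\E .
$$
Hardy's inequality at infinity then gives
\begin{equation}\label{E1}
\int_\C\Big(e(\nabla\varphi_1)+\frac{|v_1|^2}{(1+|x|)^2}\Big)\,\omega\,dx\le C\E\le C\rho^3 .
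\end{equation}

\medskip
\textit{Step 3. Fixing the punctures.}
Let $d(w):=\dist(w,S)$. For $\xi\in B_r$ we define
$$
\Phi_\xi(z):=z-\sum_{s\in S}\chi_r(z-s)\,v_1(s+\xi),\qquad V_\xi(w):=\Phi_\xi\big(w+v_1(w+\xi)\big),
$$
and $\alpha(\xi):=\sum_{s\in S}|v_1(s+\xi)|$. By \eqref{phi1} we have $\alpha\le C\rho^{1/4}$, and by \eqref{E1} we have $\fint_{B_r}\alpha^2\le C\E$. Since $|\nabla\Phi_\xi-\Id|\le C\alpha(\xi)$, inequality \eqref{g3} gives
\begin{equation}\label{V1}
e(\nabla V_\xi(w))\le C\big(e(\nabla\varphi_1(w+\xi))+\alpha(\xi)^2\big).
\end{equation}
Moreover,
\begin{align}
V_\xi(w)-w&=v_1(w+\xi)-v_1(s+\xi)&&\text{if }|w-s|\le r/2,\ s\in S,\label{V2}\\
\frac{|V_\xi(w)-w|}{d(w)}&\le C\,\frac{|v_1(w+\xi)|+\alpha(\xi)}{1+|w|}&&\text{if }d(w)>r/2 .\label{V3}
\end{align}
For $|w-s|\le r/2$, the standard estimate for translations in $H^1$ gives
$$
\fint_{B_r}|v_1(w+\xi)-v_1(s+\xi)|^2\,d\xi\le C|w-s|^2\int_\C|\nabla v_1|^2\,\omega\,dx .
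$$
We combine this with \eqref{avg}, \eqref{E1}, and \eqref{V1}--\eqref{V3}. The average over $\xi\in B_r$ of
\begin{equation}\label{Eint}
\int_\C\Big(e(\nabla V_\xi(w))+\frac{|V_\xi(w)-w|^2}{d(w)^2}\Big)\,d\mathfrak m(w)
\end{equation}
is then at most $C\E$.

Next, by \eqref{E1} and the weak type estimate for the maximal function,
$$
\sup_{0<t\le1}\fint_{B_t(s+\xi)}|\nabla v_1|^2\,dx\le\rho\qquad\text{for all }s\in S,
$$
except for a set of $\xi\in B_r$ of measure at most $C\rho^2$. We fix a point $\xi$ outside this set for which \eqref{Eint} is at most $C\E$, and we write $V:=V_\xi$.

Near $S$ we apply Lemma~\ref{osc} to \eqref{V2}. Elsewhere we use \eqref{V3} and \eqref{phi1}. This gives
\begin{equation}\label{small}
|V(w)-w|\le C\rho^{1/4}d(w)\le\tfrac14d(w)\qquad\text{for all }w\in\C .
\end{equation}

\medskip
\textit{Step 4. Lifting.}
The set $Z:=\Pi^{-1}(\infty)$ is discrete in $B_{1/2}$. Let $z\in B_{1/2}\setminus Z$ and $w:=\Pi(z)$. The disc $B_{d(w)}(w)$ does not meet $S$. So it carries a unique branch $\Gamma$ of $\Pi^{-1}$ with $\Gamma(w)=z$. This branch has the form $\Gamma=\Theta^{-1}\circ g$, with $g$ holomorphic and injective. By \eqref{small} we can define
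$$
\tilde V(z):=\Gamma(V(w)).
$$
Again by \eqref{small}, the same branch can be used for all points near $z$. Thus $\tilde V=\Gamma\circ V\circ\Pi$ near $z$. It follows that $\tilde V\in H^1_{loc}(B_{1/2}\setminus Z)$ and that, almost everywhere,
$$
\nabla\tilde V(z)=L\,\nabla V(w)\,M,\qquad L:=\frac{\nabla\Gamma(V(w))}{|g'(w)|},\quad M:=|g'(w)|\,\nabla\Gamma(w)^{-1}.
$$
By \eqref{koebe} and the smoothness of $\Theta$, the matrices $L$ and $M$ lie in a fixed compact subset of $\M_+$, and $|LM-\Id|\le C|V(w)-w|/d(w)$. By \eqref{g3}, the definition of $\mathfrak m$, and the bound on \eqref{Eint}, we obtain
\begin{equation}\label{lift}
\int_{B_{1/2}}e(\nabla\tilde V)\,dz\le C\E .
\end{equation}

The map $\tilde V$ is bounded, its gradient is square integrable, and points have zero capacity. Hence $\tilde V\in H^1(B_{1/2})$. The last inequality in \eqref{koebe} gives
$$
|\tilde V(z)-z|\le C\dist(z,\partial B_{1/2}),
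$$
and so $\tilde V-\id\in H^1_0(B_{1/2})$.

If $z\in B_{3r}$, then $V(z)=z+v_1(z+\xi)$. The segment from $z$ to $V(z)$ lies in $B_{4r}$, where $\Pi$ is the identity. Therefore
\begin{equation}\label{agree}
\tilde V(z)=\varphi_1(z+\xi)-\xi\qquad\text{for }z\in B_{3r}.
\end{equation}

\medskip
\textit{Step 5. Conclusion.}
We define
$$
\varphi^+(x):=\begin{cases}\varphi(x)&\text{if }x\in B_{2r},\\ \xi+\tilde V(x-\xi)&\text{if }x\in B_{1/2}(\xi)\setminus B_{2r},\\ x&\text{otherwise.}\end{cases}
$$
By \eqref{agree} and \eqref{phi1}, the first two formulas agree on $B_{2r}\setminus B_{3r/2}$. Since $B_{1/2}(\xi)\subset B_1$, we have $\varphi^+\in\id+H^1_0(B_1;\R^2)$. The required estimate on $B_1\setminus B_{2r}$ follows from \eqref{lift}.
\end{proof}

\end{document}
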